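# The decidability frontier of clock updates in parametric timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** André, Lime and Ramparison proved that reachability synthesis is possible for bounded parametric timed automata in which every edge involving a parameter updates all clocks. We determine exactly which restrictions of this kind work. An *update discipline* is a list of allowed edge types, each saying which clocks may be tested, which are updated, and whether parameters may occur. For rational parameters, every discipline falls into one of three cases, which can be told apart in polynomial time. In the first, synthesis over a bounded domain yields a finite union of polyhedra. In the second, solution sets need not be polyhedral, but they can be computed exactly in a decidable logic. In the third, EF-emptiness is undecidable. For integer parameters, we prove a dichotomy covering every restriction on parametric tests and updates that is given by a finite graph. The positive results allow any number of parametric clocks and of unbounded parameters. The negative results use urgent locations and build on the two-clock theorem of Tan and Wang.

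## 1 Introduction

Timed automata [AD94] model real-time systems whose timing constants are known. Parametric timed automata (PTAs) [AHV93] replace some of these constants with unknowns. The basic task is then to *synthesize* the parameter valuations for which a location is reachable, or at least to decide whether there is one (*EF-emptiness*).

Counting clocks leaves little room for decidability. With integer parameters, EF-emptiness is decidable when a single clock is compared with parameters [AHV93, BBLS15]. Tan and Wang recently proved it undecidable with two clocks and two parameters [TW26]. With rational parameters, one parametric clock and a few ordinary clocks already give undecidability [Mil00]. A decidable class with many parametric clocks must therefore restrict how they are used.

André, Lime and Ramparison [ALR21] found such a restriction. They allow clocks to be updated to parameters, require a total update on every edge that mentions a parameter, and obtain exact synthesis for bounded rational parameters. This raises a general question: which rules on tests and updates make EF-emptiness decidable, and which allow exact synthesis?

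### 1.1 Contribution

We answer this question with two classifications.

**Rational parameters (Theorem 3.3).** With each update discipline we associate a graph on the clocks, whose arcs say that one clock can pass its value to another. We also mark some clocks as *hosts*: those that can keep running while a parametric delay is measured.

| Discipline | EF-emptiness | Exact synthesis |
|---|---|---|
| no host | decidable | finite union of polyhedra on bounded domains |
| some host, none on a cycle | decidable | existential arithmetic with divisibility; not always polyhedral |
| a host on a cycle | undecidable | impossible in any formalism with decidable emptiness |

The class of [ALR21] lies in the first row. If parameter-free edges are left unrestricted, its total-update condition cannot be weakened (Corollary 3.5). The second row contains classes with arbitrarily many parametric clocks, in which parameters accumulate along nested loops.

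**Integer parameters (Theorem 7.2).** Here the allowed tests and updates may also depend on the control flow, through an arbitrary finite graph. EF-emptiness is decidable exactly when a derived graph is acyclic, and exact synthesis is then possible. This holds in dense and discrete time, with or without parametric updates. Decidability for one parametric clock is a special case.

Both positive results follow from one theorem about automata in which parametric measurements overlap in a limited way (Theorem 5.4). We do not obtain elementary complexity bounds.

### 1.2 Related work

The closest work is [ALR21], which also proves PSPACE-completeness for its class. Other decidable cases restrict the polarity of parameters [HRSV02], bound their integer values [JLR15], or allow two parametric clocks and one parameter [BO17, GH21]. These restrictions are independent of ours; see [And19] for a survey.

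The link between PTAs and divisibility goes back to [AHV93]. Durations of one-clock PTAs are described by regular expressions in [AAL24], and arithmetic with divisibility is applied to networks of one-clock PTAs in [AJL25]. The contrast between nested and overlapping timing constraints appears in timed regular expressions [ACM02]. Runs are viewed as words with arcs from resets to tests in [AGK18].

The exchange argument in Lemma 4.4(1) is due to Eisenbrand and Shmonin [ES06], whose bounds were used to eliminate non-parametric stars in [PK08]. To handle nested stars with bounds independent of the parameters, we use a convexity property that the star itself preserves.

Storing a counter in a difference of clocks is standard [HOW12, BO17]. All the arithmetic difficulty of our lower bounds is contained in [TW26]. What we add there is that every class failing our criteria can simulate their automata.

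### 1.3 Outline

Section 2 fixes the model, and Section 3 states the trichotomy. Sections 4 and 5 prove its positive part, and Section 6 its negative part. Section 7 treats integer parameters, Section 8 gives two applications, and Section 9 concludes.

## 2 Preliminaries

Let $\mathbb X$ be a finite nonempty set of *clocks* and $\mathbb P$ a finite set of *parameters*. A parameter valuation is a map $v:\mathbb P\to\mathbb Q_{\ge0}$, and a clock valuation is a map $w:\mathbb X\to\mathbb R_{\ge0}$.

An *atom* is a constraint $x\bowtie t$, where $x\in\mathbb X$, ${\bowtie}\in\{<,\le,\ge,>\}$, and $t$ is an affine term over $\mathbb P$ with integer coefficients. It is *parametric* if $t$ contains a parameter. A *guard* is a conjunction of atoms, and $x=t$ abbreviates two atoms. An *update* is a partial map $\mathbb X\rightharpoonup\mathbb N\cup\mathbb P$.

**Definition 2.1.** An *update-to-parameter PTA*, or simply an *automaton*, has finitely many locations, one of them initial and some of them *urgent*. It has finitely many edges $(\ell,g,u,\ell')$, where $g$ is a guard and $u$ an update. It is a *PTA* if all its updates are resets to $0$.

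This is the model of [ALR21] without action labels, extended with affine guards and urgent locations. Urgency can be encoded with one more clock, reset by every edge and compared only with $0$. An edge *tests* the clocks that occur in its guard.

Fix $v$. A *delay transition* adds the same $d\ge0$ to all clocks, with $d=0$ in urgent locations. A *discrete transition* follows an edge whose guard holds and applies its update. A *run* is a finite sequence of consecutive transitions, and a *path* is a finite sequence of consecutive edges; both may start anywhere. Let $\mathrm{Sol}(\mathcal A,\ell)$ be the set of $v$ for which some run reaches $\ell$ from the initial location with all clocks at $0$.

> **EF-emptiness problem**
> **Input:** an automaton $\mathcal A$ and a location $\ell$.
> **Problem:** is $\mathrm{Sol}(\mathcal A,\ell)$ empty?

The *reachability relation* from $\ell$ to $\ell'$ is the set of rational tuples $(v,w,w',\delta)$ such that, under $v$, a run of duration $\delta$ leads from $(\ell,w)$ to $(\ell',w')$. The delays along a fixed path are constrained by a rational linear system. We may therefore assume that all delays are rational.

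We use three known results.

**Fact 2.2** ([CJ99]; [FQSW20, Theorem 1 and Section 4]). *Given a timed automaton and two locations, one can compute an existential formula over $(\mathbb R,\mathbb Z,0,1,+,\le)$ that defines the pairs of clock valuations connected by a run between these locations.*

**Fact 2.3** ([Bel76, Lip78]). *The existential theory of the integers with addition, order and divisibility is decidable.*

**Fact 2.4** ([TW26, Theorem 1]). *Consider PTAs with two clocks $x,y$, two parameters $p_1,p_2$ and no urgent location. Suppose that each edge has a guard $z=b$, with $z\in\{x,y\}$ and $b\in\mathbb N\cup\{p_1,p_2\}$, and resets exactly $z$. It is undecidable whether a given location of such a PTA is reachable for some valuation in $\mathbb N^2$.*

## 3 Update disciplines

**Definition 3.1 (discipline).** A *type* is a pair $(T,U)$ of sets of clocks, marked as parametric or non-parametric. It *tests* the clocks of $T$, *updates* those of $U$, and *preserves* those outside $U$. An edge has this type if:

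- it tests only clocks of $T$;
- it updates exactly the clocks of $U$;
- it contains no parameter, unless the type is parametric.

A *discipline* $\Gamma$ is a set of types. An automaton *obeys* $\Gamma$ if each of its edges has a type in $\Gamma$.

We assume that each clock is tested by some type, since the others can be deleted.

**Definition 3.2 (handovers and hosts).** The *handover graph* of $\Gamma$ has an arc $x\to y$ if some type updates $y$ and preserves $x$, and some type tests $x$ and preserves $y$.

A clock $y$ is a *host* if there are a clock $z$ and two types, possibly equal, such that both types preserve $y$, the first updates $z$, the second tests $z$, and at least one of them is parametric.

The discipline is *wild* if a host lies on a cycle of the handover graph, and *tame* otherwise.

These properties can be checked in polynomial time from the list of types.

**Theorem 3.3 (trichotomy).** *Let $\Gamma$ be a discipline.*

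1. *If $\Gamma$ is tame, EF-emptiness is decidable for automata obeying $\Gamma$. Moreover, one can compute a definition of $\mathrm{Sol}(\mathcal A,\ell)$ in existential linear arithmetic with divisibility.*
2. *If $\Gamma$ has no host, the restriction of $\mathrm{Sol}(\mathcal A,\ell)$ to a box with integer bounds is a computable finite union of polyhedra. If $\Gamma$ has a host, this fails for some automaton with one parameter.*
3. *If $\Gamma$ is wild, EF-emptiness is undecidable for automata obeying $\Gamma$. This holds with six parameters, whether or not they are confined to $[0,2]$.*

Polyhedra may be defined by strict as well as non-strict inequalities.

**Example 3.4.** The class of [ALR21] is given by all non-parametric types together with the parametric type $(\mathbb X,\mathbb X)$. It has no host.

Now take clocks $x_1,\dots,x_H$, allow parameters on all edges, and impose just one of the following rules.

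- An edge that updates $x_i$ also updates every $x_j$ with $j<i$. Then $x_i\to x_j$ implies $j<i$.
- An edge that tests $x_i$ updates every $x_j$ with $j<i$. Then $x_i\to x_j$ implies $j>i$.

In both cases the handover graph is acyclic, so the discipline is tame.

**Corollary 3.5 (optimality of total updates).** *Suppose that $|\mathbb X|\ge2$ and that $\Gamma$ contains all non-parametric types. Then EF-emptiness is decidable if and only if every parametric type $(T,U)$ of $\Gamma$ with $T\cup U\ne\emptyset$ satisfies $U=\mathbb X$.*

*Proof.* If the condition holds, there is no host. Otherwise, some parametric type admits distinct clocks $y\notin U$ and $z\in T\cup U$. Together with the type $(\{z\},\{z\})$, it makes $y$ a host. The handover graph is complete, so $\Gamma$ is wild. ∎

We now derive the property of paths on which decidability rests.

**Definition 3.6 (spans and chains).** A *span* of a path $e_1\cdots e_n$ is a triple $(x,i,j)$ with $i<j$ such that $e_i$ updates $x$, $e_j$ tests $x$, and no edge strictly between them updates $x$. The span is *parametric* if $e_i$ updates $x$ to a parameter or $e_j$ has a parametric atom on $x$.

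Its *ends* are $i$ and $j$, and it *covers* the positions $k$ with $i<k<j$. Two spans *meet* if their intervals $[i,j]$ intersect. The span $(x,i,j)$ *crosses* $(y,i',j')$ if $i<i'<j<j'$. A *chain* is a sequence of spans, each crossing the next.

**Definition 3.7 (sparse automaton).** An automaton is *$N$-sparse* if every chain in every path contains at most $N$ spans, called *anchors*, with the following property: every parametric span whose two ends are covered by spans of the chain meets an anchor.

**Lemma 3.8 (tame implies sparse).** *An automaton obeying a tame discipline is $|\mathbb X|$-sparse.*

*Proof.* Let $C$ be a strongly connected component of the handover graph that contains a cycle. We first claim that a parametric type updates either all of $C$ or none of it. Otherwise there is an arc $x\to y$ in $C$ such that the type updates $x$ and preserves $y$. By definition of the arc, some type tests $x$ and preserves $y$. So $y$ is a host, contradicting tameness.

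Fix a type for each edge. Consider a chain $M_1,\dots,M_s$, with $M_h=(x_h,i_h,j_h)$. The edge at $i_{h+1}$ updates $x_{h+1}$ and preserves $x_h$. The edge at $j_h$ tests $x_h$ and preserves $x_{h+1}$. Hence $x_1\to\cdots\to x_s$ is a walk in the handover graph. For each component that it visits, take as an anchor the last span whose clock is in that component.

Let $(z,i,j)$ be a parametric span with both ends covered by the chain. One end has a parametric type. Let $M_h$ cover this end, and let $M_{h'}$ cover the other.

Suppose that $x_h$ and $x_{h'}$ lie in the same component and that it contains a cycle. The parametric end preserves $x_h$, so by the claim it preserves $x_{h'}$. The other end also preserves $x_{h'}$. Then $x_{h'}$ is a host on a cycle, which is impossible.

So either the two components differ, or they are the same cycle-free component, which the walk visits only once. In both cases some anchor $M_g$ has $a\le g\le b$, where $a=\min(h,h')$ and $b=\max(h,h')$. Then $j_g\ge j_a>i$ and $i_g\le i_b<j$, so $M_g$ meets $(z,i,j)$. ∎

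## 4 Operations on sets of durations

For $S\subseteq\mathbb Q$, let $S^*$ be the set of finite sums of elements of $S$, including the empty sum.

**Definition 4.1 (formulas).** *Star formulas* are generated by
$$\varphi::= t\ge0 \;\mid\; t>0 \;\mid\; t\in\mathbb Z \;\mid\; t\in\psi^* \;\mid\; \varphi\wedge\varphi \;\mid\; \varphi\vee\varphi \;\mid\; \exists s\,\varphi .$$
Variables range over $\mathbb Q$, and $t$ is an affine term with integer coefficients over variables and parameters. Parameters are not variables and are never quantified. The formula $\psi$ is a star formula with one free variable, so it denotes a subset of $\mathbb Q$ once $v$ is fixed.

*Divisibility formulas* are defined in the same way, except that the atoms $t\in\mathbb Z$ and $t\in\psi^*$ are replaced by atoms $t\mid t'$. Such an atom means that $t'=nt$ for some $n\in\mathbb N$.

**Lemma 4.2 (satisfiability).** *It is decidable whether some rational valuation satisfies a given divisibility formula.*

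*Proof.* Introduce an integer unknown $m\ge1$, a common denominator of all parameters and variables. Multiplying by $m$ turns them into integers, and turns each constant term $c$ into $cm$. Over the integers, $t'\in\mathbb Nt$ holds exactly when $t$ divides $t'$ and either $t,t'\ge0$ or $t,t'\le0$. Apply Fact 2.3. ∎

**Definition 4.3 (midconvexity).** A set $S\subseteq\mathbb Q^n$ is *$k$-midconvex* if it can be coloured with $k$ colours so that the midpoint of any two points of the same colour belongs to $S$.

**Lemma 4.4 (stability under star).** *Let $S\subseteq\mathbb Q$ be $k$-midconvex.*

1. *Every element of $S^*$ is a sum of elements of $S$ in which at most $2k$ distinct values occur.*
2. *The set $S^*$ is $2^k$-midconvex.*

*Proof.* (1) Let $s=s_1+\dots+s_n$ with $s_i\in S$. Choose $m$ such that $G=\frac1m\mathbb Z$ contains every $s_i$. Among the decompositions of $s$ into $n$ elements of $S\cap G$, take one that minimizes $\sum s_i^2$. It exists because $m^2\sum s_i^2\in\mathbb N$.

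If more than $2k$ values occur, two distinct ones $a,b$ have the same colour and satisfy $ma\equiv mb\pmod 2$. Their midpoint lies in $S\cap G$. Replacing one $a$ and one $b$ with two copies of the midpoint lowers $\sum s_i^2$ by $(a-b)^2/2$, a contradiction.

(2) Fix a decomposition of each $s\in S^*$. Colour $s$ with the vector in $\{0,1\}^k$ giving the parity of the number of summands of each colour. Suppose that $s$ and $s'$ receive the same vector. In their pooled summands, each colour occurs an even number of times, so we can pair the summands within colours. The midpoints of the pairs belong to $S$ and sum to $(s+s')/2$. ∎

**Proposition 4.5 (elimination of stars).** *Every star formula is effectively equivalent to a divisibility formula.*

*Proof.* We first compute a number $k(\varphi)$, independent of $v$, such that $\varphi$ defines a $k(\varphi)$-midconvex set for every $v$. Affine terms preserve midpoints. Thus:

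- an inequality needs one colour;
- $t\in\mathbb Z$ needs two, given by the parity of $t$;
- $t\in\psi^*$ needs $2^{k(\psi)}$, by Lemma 4.4(2);
- a conjunction uses pairs of colours, and a disjunction uses disjoint sets of colours;
- for $\exists s\,\varphi$, we choose a witness for each point and use the colour of the extended point.

By Lemma 4.4(1), with $m=2k(\psi)$, the atom $t\in\psi^*$ is equivalent to
$$\exists t_1,\dots,t_m\ \Big(t=\sum_{i=1}^m t_i\ \wedge\ \bigwedge_{i=1}^m\big(t_i=0\ \vee\ \exists s\,(\psi(s)\wedge s\mid t_i)\big)\Big).$$
Translate $\psi$ recursively, and replace each atom $t\in\mathbb Z$ with $(1\mid t)\vee(1\mid -t)$. ∎

**Lemma 4.6 (star-free formulas).** *On a box with integer bounds, the parameter valuations satisfying a star formula without stars form a computable finite union of polyhedra.*

*Proof.* Name each term required to be an integer by an integer variable. Pass to disjunctive normal form, and remove the rational variables by Fourier–Motzkin elimination. Each disjunct then asks for an integer vector $z$ satisfying inequalities $\alpha\cdot z+t\bowtie0$, where $\alpha$ is integral and $t$ is a term over $\mathbb P$.

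The truth of such an inequality depends on $v$ only through $\lfloor v(t)\rfloor$ and $\lceil v(t)\rceil$. These numbers take finitely many values on the box. Each choice of values defines a polyhedron, on which the existence of $z$ is a single integer programming question. ∎

## 5 Decidability of EF-emptiness and synthesis

### 5.1 Two reductions

**Lemma 5.1 (automata without parameters).** *The reachability relations of an automaton without parameters are effectively definable by star formulas without stars.*

*Proof.* Add a clock that is never reset, to measure $\delta$, and a clock that encodes urgency. Both start at $0$. Replace each update $x:=c$ with a reset, store $c$ in the location, and add it to $x$ in the guards and in the final valuation. Now apply Fact 2.2.

Negations can be removed, since $t\notin\mathbb Z$ means $\exists s\,(s\in\mathbb Z\wedge s<t<s+1)$. Once the values of the integer terms are fixed, a rational linear system remains. Rational tuples therefore have rational witnesses. ∎

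We will transform automata by deleting edges, erasing atoms, replacing updates with resets of the same clocks, and storing finite information in locations. Call any resulting automaton a *restriction*. Its paths project to paths of the original automaton. This projection sends spans to spans, and parametric spans to parametric spans. Hence a restriction of an $N$-sparse automaton is $N$-sparse.

**Lemma 5.2 (clocks that are never updated).** *Suppose that $\mathcal A$ updates only clocks of $Y\subseteq\mathbb X$. Its reachability relations can be expressed, using linear constraints, $\wedge$, $\vee$ and $\exists$, from those of restrictions of $\mathcal A$ that test only clocks of $Y$.*

*Proof.* Let $\mathcal A$ have $m$ atoms on clocks outside $Y$. For a set $Q$ of these atoms, let $\mathcal A_Q$ keep the edges whose atoms outside $Y$ all belong to $Q$, and erase those atoms.

Clocks outside $Y$ never decrease. Along a run, each of the $m$ atoms therefore changes its truth value at most once, and only during a delay. So every run consists of at most $m+1$ factors, separated by single delays, on each of which the set $Q$ of true atoms is constant. Such a factor is a run of $\mathcal A_Q$ whose first and last valuations satisfy $Q$.

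Conversely, a run of $\mathcal A_Q$ whose first and last valuations satisfy $Q$ satisfies $Q$ throughout. It is therefore a run of $\mathcal A$. ∎

### 5.2 Live clocks and cuts

In this subsection, $\mathcal A$ is $N$-sparse, and it tests and updates only clocks of a nonempty set $Y$.

We define a restriction $\mathcal A'$ whose locations are the pairs $(\ell,\Lambda)$ with $\Lambda\subseteq Y$. Consider an edge of $\mathcal A$ from $\ell$ to $\ell'$ that tests $T$ and updates $U$. It yields an edge from $(\ell,\Lambda)$ to $(\ell',\Lambda')$ whenever
$$T\subseteq\Lambda\qquad\text{and}\qquad\Lambda'\subseteq\Lambda\cup U.$$
The guard is unchanged. The clocks of $U\cap\Lambda'$ are updated as before, and those of $U\setminus\Lambda'$ are reset to $0$.

Induction on the length of a run gives the following *replay property*. Suppose that a run of $\mathcal A'$ starts in $((\ell,\Lambda),w)$, and that $\tilde w$ agrees with $w$ on $\Lambda$. Then the same delays and edges can be executed from $\tilde w$, both in $\mathcal A'$ and in $\mathcal A$. At every point, the valuations agree on the current set $\Lambda$.

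Conversely, take a run of $\mathcal A$. A clock of $Y$ is *live* at a point of this run if it is never updated again, or if it is tested before or on the next edge that updates it. Start with $\Lambda=Y$, and after each edge let $\Lambda$ be the set of live clocks. This gives a run of $\mathcal A'$, which we call the *lifted run*. It ends with $\Lambda=Y$, and has the same duration and the same first and last valuations as the original run.

A *cut edge* is an edge of $\mathcal A'$ with $\Lambda'\subseteq U$. For a cut edge $e$, let $q_e$ be its target location. Let $w_e$ give each clock updated by $e$ its new value, and all other clocks the value $0$. Any valuation reached through $e$ agrees with $w_e$ on $\Lambda'$, and $w_e$ depends only on the parameters.

A run of $\mathcal A'$ is:

- *short* if some clock of $Y$ is not updated in it;
- *plain* if none of its edges contains a parameter;
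- *simple* if it is a concatenation of at most $12N+14$ short runs, plain runs and single discrete transitions.

**Lemma 5.3 (factors without cuts).** *A factor of a lifted run that contains no cut edge is simple.*

*Proof.* From left to right, split the factor into *blocks* $B_1,\dots,B_r,B_{r+1}$. For $t\le r$, the block $B_t$ is the shortest next piece that updates every clock of $Y$, and the remainder $B_{r+1}$ is short. Each of $B_1,\dots,B_r$ is a short run followed by a discrete transition. Every span of the factor lies within two consecutive blocks.

Call the edge positions in $B_2,\dots,B_{r-1}$ *interior*. Let $k$ be such a position. Its edge is not a cut edge, so it preserves some clock $x$ that is live after it. This clock is updated in $B_1$ and again in $B_r$. Being live, it is tested after $k$ and no later than its next update. Hence some span covers $k$.

Among the spans covering an interior position, keep those whose interval is maximal for inclusion, one for each such interval. List them as $M_h=(x_h,i_h,j_h)$, so that both $i_h$ and $j_h$ increase strictly. They cover all interior positions.

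We claim that they form a chain. Suppose that $j_h\le i_{h+1}$. Then $j_h$ lies between two interior positions, so it is interior, and some $M_g$ covers it. From $j_g>j_h$ we get $g\ge h+1$. Then $i_g\ge i_{h+1}\ge j_h$, a contradiction.

Now consider an edge containing a parameter, at a position $k$ in $B_3,\dots,B_{r-2}$. If it has a parametric atom, then $k$ is the right end of a parametric span, because the tested clock was updated in $B_1$. If it updates a clock to a parameter, then this clock is live after $k$, by construction of $\mathcal A'$. The clock is updated again in $B_r$, so $k$ is the left end of a parametric span.

In both cases the two ends of the span are interior, so the span meets one of at most $N$ anchors of the chain. The anchor and the span each lie within two consecutive blocks. Each anchor therefore leaves at most four possible blocks for $k$.

Counting also $B_1,B_2,B_{r-1},B_r$, at most $4N+4$ of the first $r$ blocks contain a parameter. These give at most $8N+8$ pieces. The others merge into at most $4N+5$ plain runs, and $B_{r+1}$ is one more piece. ∎

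### 5.3 Synthesis

**Theorem 5.4.** *Given $N$ and an $N$-sparse automaton, one can compute star formulas for its reachability relations. Consequently, $\mathrm{Sol}(\mathcal A,\ell)$ is effectively definable by a divisibility formula, and its emptiness is decidable.*

*Proof.* We use induction on $|Y|$, over all $N$-sparse automata that update only clocks of $Y$. By Lemma 5.2, we may assume that only clocks of $Y$ are tested. If $Y=\emptyset$, no parameter remains, and Lemma 5.1 applies.

Otherwise, construct $\mathcal A'$. Deleting the edges that update some fixed $y\in Y$ gives a restriction to which the induction hypothesis applies. So short runs are definable. Plain runs are definable by Lemma 5.1, and discrete transitions by linear constraints. For locations $q,q'$ of $\mathcal A'$ and a cut edge $f$, we thus obtain two formulas:

- $S_{q,q'}(w,w',\delta)$ says that a simple run of duration $\delta$ leads from $(q,w)$ to $(q',w')$;
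- $S_{q,f}(w,\delta)$ says that some simple run of duration $\delta$ from $(q,w)$ can be followed at once by $f$.

For cut edges $e,f$, put
$$D_{e,f}(\delta)=S_{q_e,f}(w_e,\delta).$$
Since $w_e$ consists of constants and parameters, $\delta$ is the only free variable of this formula.

Consider the complete graph on the cut edges, with the arc from $e$ to $f$ labelled $D_{e,f}$. Let $E_{e,f}$ be the set of sums obtained by following a possibly empty walk from $e$ to $f$ and choosing an element of the label at each step. By Kleene's state elimination, $E_{e,f}$ is built from the labels, $\emptyset$ and $\{0\}$ by union, addition and star. It is therefore definable by a star formula.

Let $q=(\ell,Y)$ and $q'=(\ell',Y)$. We claim that the reachability relation from $\ell$ to $\ell'$ is defined by
$$
\begin{aligned}
S_{q,q'}(w,w',\delta)\ \vee\ \bigvee_{e,f}\exists\delta_1,\delta_2,\delta_3,w''\,\Big(&S_{q,e}(w,\delta_1)\wedge E_{e,f}(\delta_2)\wedge S_{q_f,q'}(w_f,w'',\delta_3)\\
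&\wedge\ \delta=\delta_1+\delta_2+\delta_3\\
&\wedge\bigwedge_{x\in Y}w'(x)=w''(x)\ \wedge\bigwedge_{x\notin Y}w'(x)=w(x)+\delta\Big).
\end{aligned}
\tag{1}
$$

Suppose that (1) holds. By the replay property, its witnessing runs can be joined at the cut edges and executed in $\mathcal A$. The final values are correct on $Y$ because the last location has $\Lambda=Y$. They are correct outside $Y$ because those clocks are never updated.

Conversely, lift a run of $\mathcal A$ and split it at all its cut edges. The factors are simple by Lemma 5.3. A factor that follows a cut edge $e$ can be replayed from $w_e$, and it remains simple. So (1) holds.

Finally, set $w=0$, quantify $w'$ and $\delta$ existentially, and apply Proposition 4.5 and Lemma 4.2. ∎

With Lemma 3.8, this proves Theorem 3.3(1). Emptiness remains decidable after adding linear constraints on the parameters, or requiring some of them to be integers.

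**Proposition 5.5 (disciplines without hosts).** *If $\mathcal A$ obeys a discipline with no host, then $\mathrm{Sol}(\mathcal A,\ell)$ is effectively definable by a star formula without stars.*

*Proof.* The discipline is tame. We use (1) with $Y=\mathbb X$ and remove its two sources of stars.

*Short runs.* Let $\rho$ be a factor of a lifted run that does not update some clock $y$. It contains no parametric span, since otherwise $y$ would be a host. Split $\rho$ at the first and last update of each clock. This leaves at most $2|\mathbb X|$ discrete transitions and $2|\mathbb X|+1$ factors.

Take one of these factors, and let $Z$ be the set of clocks that it updates. Each $x\in Z$ is updated in $\rho$ both before and after the factor. A parametric atom on $x$ in the factor would thus end a parametric span of $\rho$. An update of $x$ to a parameter would start one, because $x$ would then be live.

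So the factor uses only edges that update clocks of $Z$ alone, update them to constants, and have no parametric atom on $Z$. By Lemmas 5.2 and 5.1, the automaton formed by these edges has reachability relations definable without stars.

In the definition of simple runs, we may therefore replace short runs by concatenations of at most $4|\mathbb X|+1$ discrete transitions and runs of such automata. Formula (1) still describes only actual runs, and it still captures every lifted run.

*The sets $E_{e,f}$.* As $Y=\mathbb X$ and $\delta$ is quantified existentially, only the nonemptiness of $E_{e,f}$ matters. This is a finite disjunction, over the walks from $e$ to $f$ without repeated vertices, of conjunctions of formulas $\exists\delta\,D_{e',f'}(\delta)$. ∎

With Lemma 4.6, this proves the first assertion of Theorem 3.3(2).

## 6 Undecidability for wild disciplines

### 6.1 Shift machines

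A *shift machine* is a finite graph with an initial and a final vertex. Each edge is labelled $+1$, $-1$, or with one of finitely many rational unknowns. A counter $c$ starts at $0$, and each edge adds its label to $c$. The machine *accepts* a choice of values for the unknowns if it can reach the final vertex while keeping $c$ in $[0,2]$.

**Lemma 6.1 (from two clocks to shifts).** *From an instance of Fact 2.4, one can compute a shift machine with six unknowns such that:*

- *if the location is reachable for some valuation in $\mathbb N^2$, the machine accepts some values in $[-1,1]$;*
- *otherwise, it accepts no rational values.*

*Proof.* In the given PTA, one of the clocks is $0$ initially and after each edge. So $d=x-y$ determines the clock valuation. An edge with guard $x=b$ replaces $d$ with $d-b$, and it can be taken exactly when the result is at most $0$. An edge with guard $y=b$ replaces $d$ with $d+b$, and it can be taken exactly when the result is at least $0$.

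In a shift machine, the sequence $(+1)(-1)$ tests $c\le1$, and $(-1)(+1)$ tests $c\ge1$. Their concatenation $\mathsf Z$ tests $c=1$. Take unknowns $\varepsilon,\alpha_1,\alpha_2,\bar\varepsilon,\bar\alpha_1,\bar\alpha_2$, and start the machine with
$$(+1)\quad \varepsilon\,\bar\varepsilon\,\mathsf Z\quad \alpha_1\bar\alpha_1\mathsf Z\quad \alpha_2\bar\alpha_2\mathsf Z\quad (-1)\,\varepsilon^*\,\mathsf Z\quad \bar\alpha_1\varepsilon^*\mathsf Z\quad \bar\alpha_2\varepsilon^*\mathsf Z,$$
where $\varepsilon^*$ is a loop.

If this prefix is completed, each barred unknown is the opposite of its partner. Moreover, $\varepsilon=1/B$ for an integer $B\ge1$, and $\alpha_i=p_i/B$ for some $p_i\in\mathbb N$. Conversely, the prefix can be completed for all such values with $p_1,p_2\le B$.

The machine then follows the PTA, maintaining $c=1+d/B$. To simulate $x=b$, it performs one step $\bar\alpha_i$ if $b=p_i$, or $b$ steps $\bar\varepsilon$ if $b$ is a constant. It then tests $c\le1$. The guard $y=b$ is treated symmetrically.

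Every accepting computation gives a run of the PTA. Conversely, every run of the PTA is simulated once $B$ exceeds $p_1$, $p_2$ and all values of $|d|$ along the run. ∎

### 6.2 Two gadgets

Each gadget has two edges. Its first and last locations are urgent, and its middle location is not. Each edge has the indicated type, and it resets all the clocks updated by this type unless stated otherwise.

**Handover from $x$ to $y$ with bound $b$**, for an arc $x\to y$. The first edge has no guard, resets $y$ and preserves $x$. The second has guard $x=b$ and preserves $y$. Starting from $x=a$, the gadget can be completed exactly when $a\le b$, and it ends with $y=b-a$.

**Pause in a host $y$.** Take the clock $z$ and the two types that make $y$ a host. The first edge has no guard and updates $z$, and the second tests $z$. Both preserve $y$. We make the delay between them equal to $1+\theta$, as follows.

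- For $\theta=\pm1$, reset $z$ and test $z=1+\theta$.
- For an unknown $\theta$, use a parameter $p_\theta$. If the testing type is parametric, reset $z$ and test $z=p_\theta$, so that $\theta=p_\theta-1$.
- Otherwise the updating type is parametric. Set $z:=p_\theta$ and test $z=2$, so that $\theta=1-p_\theta$.

The gadget adds $1+\theta$ to $y$, and it can be completed exactly when $\theta\ge-1$. The range $\theta\in[-1,1]$ corresponds to $p_\theta\in[0,2]$.

*Proof of the second assertion of Theorem 3.3(2).* Put a pause in $y$ as a loop on an urgent initial location, and add an edge to the target with guard $y=1$. The solution set is $\{1/n:n\ge1\}$ or $\{2-1/n:n\ge1\}$. It is contained in $[0,2]$ and is not a finite union of intervals. ∎

*Proof of Theorem 3.3(3).* Let $y_0\to y_1\to\dots\to y_m=y_0$ be a closed walk through a host $y_0$. By going around twice if needed, we may assume that $m$ is even.

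Take the machine of Lemma 6.1 and turn its vertices into urgent locations. In these locations, $y_0$ holds the counter. Replace an edge labelled $\theta$ with the following sequence:

1. a pause of length $1+\theta$ in $y_0$;
2. a handover from $y_0$ to $y_1$ with bound $3$;
3. handovers with bound $2$ along the rest of the walk.

Suppose that the sequence starts with $y_0=c$. The first handover gives $y_1=2-(c+\theta)$, and it requires $c+\theta\le2$. The second gives $y_2=c+\theta$, and it requires $c+\theta\ge0$. The remaining handovers can then be completed, and they cancel in pairs. The sequence ends with $y_0=c+\theta$.

The resulting automaton obeys $\Gamma$. Each of its runs to the final vertex gives an accepting computation of the machine. The converse holds when the unknowns lie in $[-1,1]$. Lemma 6.1 and Fact 2.4 give undecidability, with or without the bounds $[0,2]$. ∎

## 7 Integer-valued parameters

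With integer parameters, comparisons with constants can be moved into the finite control. This changes the frontier. It also lets us classify restrictions that depend on the control flow.

**Definition 7.1 (patterns).** A *pattern* $G$ is a finite directed graph whose vertices are all reachable from an initial vertex, and whose edges are labelled with pairs $(P,U)$ of sets of clocks.

An automaton *follows* $G$ if its locations and edges can be mapped to those of $G$, respecting sources, targets and the initial location, in the following way. An edge mapped to $(P,U)$ updates exactly $U$, and has parametric atoms only on clocks of $P$. Comparisons with constants are unrestricted.

The *relay graph* of $G$ has as vertices the triples $(n,x,y)$, where $n$ is a vertex of $G$ and $x,y\in\mathbb X$. It has an arc from $(n,x,y)$ to $(n',y,z)$ if $G$ has a nonempty path from $n$ to $n'$ such that:

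- the first edge of the path has $x\in P$;
- some edge of the path updates $z$;
- no edge of the path updates $y$.

The relay graph can be computed in polynomial time.

**Theorem 7.2 (dichotomy).** *Let $G$ be a pattern, let parameters range over $\mathbb N$, and let time be dense or discrete.*

1. *If the relay graph is acyclic, EF-emptiness is decidable for automata following $G$, and their solution sets are effectively definable by divisibility formulas.*
2. *Otherwise, EF-emptiness is undecidable already for PTAs following $G$.*

A cycle of the relay graph involves two distinct clocks that may be compared with parameters. So item 1 includes decidability for one parametric clock [AHV93, BBLS15].

We define the spans of a path of $G$ as in Definition 3.6, regarding $P$ as the set of tested clocks.

**Lemma 7.3 (chains are short).** *If $G$ has $V$ vertices and its relay graph is acyclic, every chain in a path of $G$ has at most $N=|\mathbb X|\,(V|\mathbb X|^2+1)$ spans.*

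*Proof.* We extract a subsequence $I_1,\dots,I_r$ of the chain, with $I_k=(x_k,i_k,j_k)$. Let $I_1$ be the first span. As long as $I_k$ is not the last span, let $I_{k+1}$ be the last one that starts before $j_k$.

The spans of the chain from $I_k$ to $I_{k+1}$ cross pairwise, so their clocks are distinct. Hence the chain has at most $r|\mathbb X|$ spans.

For $k\le r-2$, the construction gives $i_{k+1}<j_k\le i_{k+2}<j_{k+1}$. The edges at positions $j_k,\dots,j_{k+1}-1$ thus begin by testing $x_k$, update $x_{k+2}$, and never update $x_{k+1}$. Let $n_k$ be the source of the edge at position $j_k$. The triples $(n_k,x_k,x_{k+1})$ with $k<r$ form a walk in the relay graph. Since this graph is acyclic, $r-1\le V|\mathbb X|^2$. ∎

*Proof of Theorem 7.2(1).* We use a variant of the region construction of [AD94]. Let $K$ bound the absolute values of the constants of $\mathcal A$. We treat separately each choice of the values $\min(p,K+1)$ for $p\in\mathbb P$. There are finitely many choices, and each is a linear condition on the parameters.

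Let $r$ be the fractional part of the total elapsed time. The *region* of a state records $\min(\lfloor x\rfloor,K+1)$ for each clock $x$. It also records the order, with ties, between $0$, $r$ and the fractional parts of all clocks.

There are finitely many regions. The region determines the truth of parameter-free atoms, and the sequence of regions traversed as time elapses. Since every update assigns an integer whose capped value is known, it also determines the region after an edge.

Put $\hat x=\lceil x-r\rceil$. An update $x:=u$ gives $\hat x=u$. As time elapses, $\hat x$ increases by $1$ whenever $r$ returns to $0$, and it is constant otherwise. Moreover, $\lfloor x\rfloor=\hat x-1$ if the fractional part of $x$ exceeds $r$, and $\lfloor x\rfloor=\hat x$ otherwise.

For an integer $t$, each atom $x\bowtie t$ is equivalent to a comparison of $\lfloor x\rfloor$ or $\lceil x\rceil$ with $t$. Within a region, it is therefore equivalent to an atom $\hat x\bowtie t+c$, for a known integer $c$.

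We build an automaton $\hat{\mathcal A}$ whose clocks hold the values $\hat x$. Its main locations are the pairs of a location of $\mathcal A$ and a region, and they are all urgent. It has two kinds of moves.

- Each edge of $\mathcal A$ is copied in the regions that satisfy its parameter-free atoms. The copy has the same update, and its guard consists of the translated parametric atoms.
- If the location of $\mathcal A$ is not urgent, an edge with no guard and no update leads to the next region. When this move brings $r$ back to $0$, we use two edges instead. The first resets a fresh clock $\tau$ and enters a non-urgent location, and the second tests $\tau=1$.

For integer valuations in the chosen case, $\mathcal A$ and $\hat{\mathcal A}$ reach the same locations of $\mathcal A$. In discrete time, we keep only the regions in which all fractional parts are $0$, and each time step is a move of the second kind using $\tau$.

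Spans on $\tau$ cover no position, so they take part in no crossing. After the auxiliary edges are deleted, every other chain of $\hat{\mathcal A}$ maps to a chain of $G$. By Lemma 7.3, all chains have at most $N$ spans. Taking every span of a chain as an anchor shows that $\hat{\mathcal A}$ is $N$-sparse.

Apply Theorem 5.4, add the conditions defining the case and the conditions $1\mid p$, and take the union over all cases. ∎

*Proof of Theorem 7.2(2).* Take a closed walk of even length $m$ in the relay graph. Write its vertices as $(n_k,x_k,x_{k+1})$, with indices modulo $m$, and let $\sigma_k$ be a path of $G$ witnessing its $k$-th arc.

The *$k$-th relay with bound $b$* is a copy of $\sigma_k$ whose end locations are not urgent and whose inner locations are urgent. Its first edge has guard $x_k=b$, its other edges have no guard, and all its updates are resets. Starting from $x_k=a$ and $x_{k+1}=0$, it can be completed exactly when $a\le b$. It ends with $x_{k+1}=b-a$ and $x_{k+2}=0$.

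Take the machine of Lemma 6.1. We use an integer parameter $p$, and put $\beta=p+1$. For each unknown $\theta$, we use an integer parameter $p_\theta$, and put $\beta\theta=p_\theta-\beta$. Every rational choice of the unknowns in $[-1,1]$ arises in this way.

An urgent copy of a path from the initial vertex of $G$ reaches $n_0$ with all clocks at $0$. The vertices of the machine become locations mapped to $n_0$, entered with $x_0=\beta c$ and $x_1=0$. An edge labelled $\theta$ becomes the sequence of the $m$ relays. The first has bound $2\beta-\beta\theta$, and the others have bound $2\beta$. All these bounds are affine terms.

The first two relays produce $\beta(2-c-\theta)$ and then $\beta(c+\theta)$, and together they require $0\le c+\theta\le2$. The remaining relays cancel in pairs. The PTA thus follows $G$ and simulates the machine. All delays before edges are forced to be integers, so the argument applies to dense and discrete time alike. ∎

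**Remark 7.4.** Suppose that all atoms, parametric or not, are restricted to the clocks of $P$. Then the same dichotomy holds for rational parameters in dense time. Indeed, Lemma 7.3 shows directly that the automaton is sparse, and the last reduction remains sound for rational valuations.

## 8 Case study

We apply the results to two questions raised in [ALR21].

**Accumulating a parameter.** The PTA of [AHV93, Fig. 1] is given in [ALR21] as an example beyond the reach of total updates. It resets $x$ and $y$, repeats a loop with guard $x=p_1$ that resets $x$, and exits when $x=p_2\wedge y=p_3$.

Its types are $(\emptyset,\{x,y\})$, $(\{x\},\{x\})$ and $(\{x,y\},\emptyset)$, the last two being parametric. The only handover is $y\to x$, and $y$ is a host. The automaton therefore belongs to the middle case of the trichotomy. Its solution set is given by $p_3-p_2\in\{p_1\}^*$, that is, $p_1\mid p_3-p_2$.

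**Parametric deadlines.** The conclusion of [ALR21] asks about reaching a location within a time bound that is itself a parameter. Given any tame discipline, add a clock $g$ that is never updated, and the parametric type $(\{g\},\emptyset)$.

No handover enters $g$, and no old clock becomes a host, so the discipline stays tame. Appending an edge with guard $g<p$ to the target gives decidability and exact synthesis for this problem. The same holds for an exact duration $g=p$, and no parameter needs to be bounded.

## 9 Conclusion and perspectives

We classified all update disciplines for rational parameters, and all finite patterns for integer parameters. In both settings, undecidability has a single cause: clocks can pass a value around a cycle while parametric amounts are added to it. When this is impossible, runs decompose into nested sums of durations, and synthesis reduces to arithmetic with divisibility.

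Three questions remain. First, our bounds grow by one exponential for each nested star, and the true complexity of the tame case is open. Second, the lower bounds use urgent locations, and Theorem 3.3(3) uses parametric updates when only the updating type is parametric. Forbidding either feature may make further disciplines decidable. Third, for rational parameters, we do not have a classification of control-dependent restrictions that treat constants and parameters differently.
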